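\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\filt}{\operatorname{\mathsf{filt}}}
\newcommand{\md}{\operatorname{\mathsf{mod}}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
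\newcommand{\calu}{\mathcal{U}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}

\begin{document}

\title[Gaps in length spectra]{Gaps in the length spectra of derived categories of hereditary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length spectrum of a triangulated category is the set of lengths of its finite maximal chains of thick subcategories. Hirano, Kalck and Ouchi asked whether this set can have a gap. We show that arbitrarily long gaps occur for bounded derived categories of hereditary artinian rings: for all integers $a\geq 2$ and $b\geq a+2$ there is a connected such ring with length spectrum $\{a,b\}$. In contrast, the length spectrum of a finite dimensional hereditary algebra is a single number. Our rings are semilinear path algebras of type $\widetilde A$. We express their length spectra in terms of modules over a skew Laurent polynomial ring, and we construct division rings for which this Laurent ring has any prescribed positive finite number of simple modules.
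\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A full exceptional sequence filters a triangulated category by thick subcategories in such a way that no further term can be inserted. Hirano, Kalck and Ouchi \cite{HKO24} call any finite filtration with this property a composition series, and they define the length spectrum $\LS(\calt)$ of a triangulated category $\calt$ as the set of lengths of its composition series. All full exceptional sequences have the same length, but composition series need not. It is shown in \cite{HKO24} that certain negative rational curves on a rational surface produce composition series of different lengths in its derived category. On the other hand, it is shown there that all composition series of the derived category of a finite dimensional hereditary algebra have the same length. For stratifications by derived module categories, a Jordan--H\"older theorem for hereditary artin algebras had been proved in \cite{AKL12}.

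In analogy with the problem of gaps in Orlov spectra, for which we refer to \cite{BFK12}, the following is asked in \cite[Question 2.47]{HKO24}: is there a triangulated category whose length spectrum has a gap, that is, omits an integer lying between two of its elements?

In this paper we answer this question affirmatively. We show that the gap can be as long as we wish, and that it occurs already for hereditary artinian rings with two simple modules.

\begin{maintheorem}[Theorem \ref{theorem:gaps}]\label{main:gaps}
Let $a\geq 2$ and $b\geq a+2$ be integers. There is a connected hereditary artinian ring $\Lambda$ with $a$ simple modules such that
\[
\LS(\cald^b(\md\Lambda))=\{a,b\}.
\]
\end{maintheorem}

The rings in Theorem \ref{main:gaps} are finite dimensional on both sides over a division ring, but not over their centres. We do not know whether a gap can occur for a finite dimensional algebra or for a projective variety.

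The proof has two independent parts. Let $D$ be a division ring with an automorphism $\varphi$, and let $\calv(D)$ be the category of modules over $D[x,x^{-1};\varphi]$ which are finite dimensional over $D$. For $n\geq 2$, let $\Lambda_n(D)$ be the path algebra over $D$ of the quiver consisting of a path $1\to 2\to\cdots\to n$ and one more arrow $1\to n$, the latter being twisted by $\varphi$.

\begin{maintheorem}[Theorem \ref{theorem:formula}]\label{main:formula}
The length spectrum of $\cald^b(\md\Lambda_n(D))$ consists of $n$ and of the numbers $n+1+\ell$, where $\ell$ is the length of a finite maximal chain of wide subcategories of $\calv(D)$.
\end{maintheorem}

We prove this by induction on $n$. With one exception, a maximal thick subcategory is obtained, up to an autoequivalence, by deleting a vertex or by contracting a path of the quiver. These operations are instances of the perpendicular calculus of \cite{GL91}. Over a field and without the twist, $\Lambda_n(D)$ is a gentle algebra whose surface is an annulus, and they correspond to cutting this surface along an arc, see \cite{CS20,CJS22}. The exception is the subcategory generated by the regular modules, and it accounts for the long composition series.

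If $D$ is a field and $\varphi$ is the identity, then $\calv(D)$ has infinitely many blocks and contributes nothing. If $D$ is algebraically closed of positive characteristic and $\varphi$ is the Frobenius map, then $\calv(D)$ has only one simple object. This is an example of Cozzens \cite{C70}, and it gives the spectrum $\{n,n+2\}$. Related rings with one, or with infinitely many, simple modules are studied in \cite{O71,R87}, and the connection between skew polynomial rings and bimodules of type $\widetilde A$ goes back to \cite{R76}. To obtain longer gaps we need the following result.

\begin{maintheorem}[Theorem \ref{theorem:division}]\label{main:division}
For every $t\geq 1$ there is a countable division ring $D$ with an automorphism $\varphi$ such that $\calv(D)$ has exactly $t$ simple objects up to isomorphism, and such that every extension between two non-isomorphic simple objects splits.
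\end{maintheorem}

The division ring is built by repeatedly adjoining generic solutions of difference equations and passing to the universal field of fractions, a method due to Cohn \cite{C95} and Schofield \cite{S85}. The difficulty is to keep $t$ given modules non-isomorphic throughout. We do this by showing that a minimal linear presentation of a new morphism is itself compatible with $\varphi$. The uniqueness of minimal presentations which we use is a variant of a theorem of Cohn and Reutenauer \cite{CR94}.

Section \ref{section:preliminaries} fixes notation and collects the results that we quote. Theorem \ref{main:formula} is proved in Section \ref{section:typeA}. Section \ref{section:presentations} treats presentations over free fields, and in Section \ref{section:construction} we prove Theorems \ref{main:division} and \ref{main:gaps}.

\section{Preliminaries}\label{section:preliminaries}

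Modules and vector spaces are right modules and right vector spaces, and maps are composed from right to left. Artinian means left and right artinian. For sets of integers $I$ and $J$ we put $I+J=\{i+j : i\in I,\ j\in J\}$, and we write $m+J$ for $\{m\}+J$.

\subsection{Length spectra}

\begin{definition}\cite{HKO24}
A \emph{composition series} of length $\ell$ of a triangulated category $\calt$ is a chain of thick subcategories
\[
0=\calt_0\subsetneq\calt_1\subsetneq\cdots\subsetneq\calt_\ell=\calt
\]
such that no Verdier quotient $\calt_i/\calt_{i-1}$ has a non-zero proper thick subcategory. The \emph{length spectrum} $\LS(\calt)$ is the set of lengths of all composition series.
\end{definition}

The thick subcategories of $\calt_i/\calt_{i-1}$ correspond to those of $\calt$ lying between $\calt_{i-1}$ and $\calt_i$. So a composition series is a finite maximal chain of thick subcategories.

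A full subcategory of an abelian category $\cala$ is \emph{wide} if it contains $0$ and is closed under kernels, cokernels and extensions. We denote by $\LS(\cala)$ the set of lengths of the finite maximal chains of wide subcategories of $\cala$. If $\cala\neq0$, then
\begin{equation}\label{eq:recursion}
\LS(\cala)=\bigcup_{\calw}\,(1+\LS(\calw)),
\end{equation}
where $\calw$ runs through the maximal proper wide subcategories.

\begin{theorem}\cite[Theorem 5.1]{B07}\label{theorem:bruening}
Let $\cala$ be a hereditary abelian category. Sending $\calw$ to the category of complexes with cohomology in $\calw$ is an isomorphism from the poset of wide subcategories of $\cala$ to the poset of thick subcategories of $\cald^b(\cala)$. In particular, $\LS(\cald^b(\cala))=\LS(\cala)$.
\end{theorem}

For a set of objects $\cals$, let $\filt\cals$ be the category of objects having a finite filtration with factors in $\cals$. We call $\cals$ a \emph{semibrick} if its objects have division rings as endomorphism rings and there are no non-zero morphisms between distinct ones. In this case $\filt\cals$ is wide \cite[1.2]{R76}. Conversely, a wide subcategory $\calw$ of a length category is a length category, so $\calw=\filt\cals$ for the semibrick $\cals$ of simple objects of $\calw$.

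\begin{lemma}\label{lemma:products}
Let $\cala$ and $\cala'$ be length categories.
\begin{enumerate}
\item We have $\LS(\cala\times\cala')=\LS(\cala)+\LS(\cala')$.
\item If $\cala$ has exactly $t$ simple objects and $\Ext^1$ vanishes between non-isomorphic ones, then $\LS(\cala)=\{t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A wide subcategory of the product is a product of wide subcategories. Each step of a maximal chain changes only one factor, so the maximal chains are the shuffles of maximal chains in the two factors.

(2) The category $\cala$ is the product of the categories $\filt S$ with $S$ simple. A non-zero object of $\filt S$ has an endomorphism with image $S$. Hence $\LS(\filt S)=\{1\}$, and we apply (1).
\end{proof}

\subsection{\texorpdfstring{$\varphi$}{phi}-modules}

Let $R$ be a ring with an automorphism $\varphi$. An additive map $f$ between $R$-modules is \emph{$\varphi$-semilinear} if $f(vr)=f(v)\varphi(r)$. An $R[x,x^{-1};\varphi]$-module is the same as an $R$-module with a $\varphi$-semilinear bijection, which we again denote by $\varphi$. A map commuting with $\varphi$ is called \emph{equivariant}.

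Let $D$ be a division ring with an automorphism $\varphi$. A \emph{$\varphi$-module} over $D$ is a finite dimensional $D$-space with a $\varphi$-semilinear bijection. The $\varphi$-modules and equivariant linear maps form a length category $\calv(D)$. For $V,W\in\calv(D)$ we write $H(V,W)$ for the group of all $D$-linear maps $V\to W$, on which $\varphi$ acts by $\varphi(f)=\varphi\circ f\circ\varphi^{-1}$. The symbols $\Hom$, $\End$ and $\Ext^1$ refer to $\calv(D)$, so that
\begin{equation}\label{eq:homext}
\Hom(V,W)=H(V,W)^\varphi,\qquad \Ext^1(V,W)=H(V,W)/(\varphi-1)H(V,W).
\end{equation}
If $R$ is a ring containing $D$, we write $V_R=V\otimes_DR$. When $\varphi$ has been extended to $R$, it acts on $V_R$ as $\varphi\otimes\varphi$.

We fix a prime $p$ and let $K$ be an algebraic closure of $\Fp$. By Lang's theorem \cite{L56}, a finite dimensional $K$-space with a bijection which is semilinear for $\lambda\mapsto\lambda^p$ has a basis of fixed vectors.

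\begin{lemma}\label{lemma:lang}
Let $H_0,\dots,H_m$ be $K$-spaces, each with a bijection $\varphi$ which is semilinear for $\lambda\mapsto\lambda^p$. Then every fixed element of $H_0\otimes_K\cdots\otimes_KH_m$ is a sum of elements $h_0\otimes\cdots\otimes h_m$ with all $h_i$ fixed.
\end{lemma}

\begin{proof}
For a tensor $z$ there are unique smallest subspaces $H_i'\subseteq H_i$ with $z\in H_0'\otimes\cdots\otimes H_m'$, and they are finite dimensional. If $z$ is fixed, then $\varphi(H'_i)=H'_i$, so $H_i'$ has a basis of fixed vectors. The coordinates of $z$ in the product basis satisfy $\lambda^p=\lambda$, so they lie in $\Fp$.
\end{proof}

\subsection{Free fields}\label{subsection:free}

Let $D$ be a division $K$-algebra and let $R=D_K\langle u_1,\dots,u_s\rangle$ be the free product over $K$ of $D$ and the free algebra on $u_1,\dots,u_s$. This is the tensor ring over $D$ of the bimodule $(D\otimes_KD)^s$. We grade it by $\deg D=0$ and $\deg u_i=1$. An $m\times m$ matrix over $R$ is \emph{full} if it is not a product of an $m\times r$ matrix and an $r\times m$ matrix with $r<m$.

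\begin{theorem}\cite[Sections 4.5 and 5.4]{C95}\label{theorem:cohn}
The ring $R$ is a free ideal ring; in particular, submodules of free $R$-modules are free. It embeds in a division ring $D'$, its universal field of fractions, which is generated by $R$ as a division ring and over which every full matrix is invertible. Every automorphism of $R$ extends to $D'$.
\end{theorem}

As $R$ generates $D'$, the field $K$ is central in $D'$, and $D'$ is countable if $D$ is.

\section{Length spectra in type \texorpdfstring{$\widetilde A$}{affine A}}\label{section:typeA}

In this section $D$ is any division ring and $\varphi$ is any automorphism of $D$.

\begin{definition}
For $n\geq2$, let $\calh_n$ be the category of diagrams of finite dimensional $D$-spaces
\[
M_1\xrightarrow{\ \alpha_1\ }M_2\xrightarrow{\ \alpha_2\ }\cdots\xrightarrow{\ \alpha_{n-1}\ }M_n,
\qquad \beta\colon M_1\longrightarrow M_n,
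\]
where the $\alpha_i$ are linear and $\beta$ is $\varphi$-semilinear.
\end{definition}

We have $\calh_n=\md\Lambda_n(D)$, where $\Lambda_n(D)$ is the ring of upper triangular $n\times n$ matrices over $D$ in which the entry $(1,n)$ is enlarged to $D\oplus\beta D$, with $d\beta=\beta\varphi(d)$. It is connected and artinian. It is hereditary, being a tensor ring over $D^n$. We denote its simple modules by $S_1,\dots,S_n$ and their projective covers by $P_1,\dots,P_n$. The module $S_1$ is injective and $S_n$ is projective. By the standard resolution, $\Ext^1(M,N)$ is the cokernel of the map
\begin{equation}\label{eq:standard}
(f_i)_{1\leq i\leq n}\longmapsto\bigl((f_{i+1}\alpha_i-\alpha_if_i)_{1\leq i<n},\ f_n\beta-\beta f_1\bigr).
\end{equation}
Here the $f_i\colon M_i\to N_i$ are linear, and the target consists of families of linear maps $M_i\to N_{i+1}$ together with a $\varphi$-semilinear map $M_1\to N_n$.

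\subsection{Cutting along a path}

We also need two simpler kinds of categories. A category is \emph{of type $A_m$} if it consists of the finite dimensional representations over $D$ of a linearly oriented path with $m$ vertices, where each arrow is semilinear for some fixed automorphism of $D$. Type $A_0$ means the zero category. Categories \emph{of type $Z_m$} are defined in the same way, using the nilpotent representations of an oriented cycle with $m\geq 1$ vertices.

Let $\calu$ be $\calh_n$, or a category of type $A_m$ or $Z_m$. For a vertex $j$, let $\calu(j)$ be the subcategory defined by $M_j=0$. For a path $w$ of positive length through pairwise distinct vertices, let $\calu(w)$ be the subcategory of objects on which $w$ acts bijectively. Both are proper wide subcategories.

\begin{lemma}[cutting along a path]\label{lemma:cut}
Let $w$ have length $r$. If $\calu$ is of type $A_m$ or $Z_m$, then $\calu(w)$ is the product of a category of type $A_{m-r}$ or $Z_{m-r}$, respectively, and a category of type $A_{r-1}$. If $\calu=\calh_n$ and $w$ avoids the vertex $n$, then $\calu(w)$ is equivalent to the product of $\calh_{n-r}$ and a category of type $A_{r-1}$.
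\end{lemma}

\begin{proof}
Let $w$ go from $i$ to $j$ and let $M\in\calu(w)$. At each interior vertex $l$ of $w$ we have
\[
M_l=\operatorname{im}(M_i\to M_l)\oplus\ker(M_l\to M_j).
\]
The only arrows at $l$ belong to $w$. So this is a functorial decomposition of $M$ into a representation on which every arrow of $w$ is bijective and an arbitrary representation supported on the $r-1$ interior vertices. In the first summand we identify the spaces along $w$ with $M_i$, which contracts $w$ to a vertex. The remaining arrows stay semilinear, and their automorphisms do not change if the arrows of $w$ are linear.
\end{proof}

\begin{lemma}\label{lemma:serial}
Let $\calu$ be of type $A_m$ or $Z_m$.
\begin{enumerate}
\item Every proper wide subcategory is contained in some $\calu(j)$ or $\calu(w)$.
\item We have $\LS(\calu)=\{m\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\calw$ be a proper wide subcategory. If all simple objects of $\calw$ are simple in $\calu$, then $\calw\subseteq\calu(j)$ for some $j$. Otherwise, let $B$ be a simple object of $\calw$ of length $r+1\geq2$ in $\calu$. Every object of $\calu$ is a module over a serial artinian ring, so $B$ is uniserial. Let $w$ be the path of length $r$ from its top $i$ to its socle $j$.

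For $C\in\calu$, the morphisms $B\to C$ correspond to the vectors in $C_i$ killed by the path of length $r+1$ starting at $i$, with no condition if there is no such path. Dually, the morphisms $C\to B$ correspond to the linear forms on $C_j$ vanishing on the image of the path of length $r+1$ ending at $j$. Since $B$ has no non-zero nilpotent endomorphism, the first description shows that $w$ does not return to $i$. So the vertices of $w$ are distinct and $w$ acts bijectively on $B$. If $C$ is another simple object of $\calw$, then $\Hom(B,C)=0$ shows that $w$ acts injectively on $C$, and $\Hom(C,B)=0$ shows that it acts surjectively. Thus $\calw\subseteq\calu(w)$.

(2) This is clear for $m=0$. For $m\geq1$, each $\calu(j)$ and each $\calu(w)$ is a product of categories of types $A$ and $Z$ with $m-1$ vertices in total, by Lemma \ref{lemma:cut}. By induction and Lemma \ref{lemma:products}, its spectrum is $\{m-1\}$. There are finitely many of these subcategories. So (1) shows that maximal proper wide subcategories exist and are among them, and we conclude by \eqref{eq:recursion}.
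\end{proof}

\subsection{The reflection functor}

Reflecting the quiver of $\calh_n$ at the sink $n$ gives a quiver of the same shape. Accordingly, the reflection functor of \cite{DR76} is an endofunctor $M\mapsto M^+$ of $\calh_n$. Explicitly, $M^+_{i+1}=M_i$ for $1\leq i<n$, and
\[
M_1^+=\{(x,y)\in M_{n-1}\times M_1 : \alpha_{n-1}(x)=\beta(y)\},\qquad (x,y)d=(x\varphi(d),yd).
\]
The maps are $\alpha_1^+(x,y)=y$, $\beta^+(x,y)=x$, and $\alpha^+_{i+1}=\alpha_i$ for $i<n-1$.

This functor is $\Hom(T,-)$ for the tilting module $T=P_0\oplus\cdots\oplus P_{n-1}$ of \cite{APR79}, where $P_0$ is the cokernel of the map $P_n\to P_{n-1}\oplus P_1$ given by $\alpha_{n-1}$ and $-\beta$. We have $P_i^+\cong P_{i+1}$ for $0\leq i<n$ and $\End(T)\cong\Lambda_n(D)$. Hence the right derived functor is an autoequivalence $F$ of $\cald^b(\calh_n)$, see \cite{R89}.

If $M\not\cong S_n$ is indecomposable, then $M_n$ is the sum of the images of $\alpha_{n-1}$ and $\beta$, so $FM=M^+$. Also $FS_n=S_1[-1]$. Therefore $F$ induces a bijection from the indecomposable modules other than $S_n$ to those other than $S_1$. By Theorem \ref{theorem:bruening}, it induces an automorphism of the poset of wide subcategories of $\calh_n$. For a complex $X$ and $j<n$, the cohomology of $FX$ at the vertex $j+1$ is that of $X$ at the vertex $j$. Thus
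\begin{equation}\label{eq:rotate}
F(\calh_n(j))=\calh_n(j+1)\qquad(1\leq j<n).
\end{equation}

The \emph{defect} of $M\in\calh_n$ is $\partial M=\dim M_1-\dim M_n$.

\begin{lemma}\label{lemma:defect}
Let $M$ and $N$ be indecomposable objects of $\calh_n$.
\begin{enumerate}
\item If $\partial M<0$, then $M\cong F^{-r}S_n$ for some $r\geq0$. If $\partial M>0$, then $M\cong F^rS_1$ for some $r\geq0$.
\item If $\partial M>0\geq\partial N$ or $\partial M\geq0>\partial N$, then $\Hom(M,N)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s(M)=\sum_{i<n}\dim M_i$. For $M\not\cong S_n$ we have $\dim M_1^+=\dim M_{n-1}+\partial M$. It follows that $\partial(FM)=\partial M$ and $s(FM)=s(M)+\partial M$. Since $s\geq0$ on modules, iterating $F$ must lead to $S_n$ if $\partial M<0$, and iterating $F^{-1}$ must lead to $S_1$ if $\partial M>0$.

(2) In the first case write $M=F^rS_1$. As $\partial N\leq 0<\partial S_1$, the object $F^{-r}N$ is an indecomposable module different from $S_1$. Since $S_1$ is simple and injective, $\Hom(M,N)\cong\Hom(S_1,F^{-r}N)=0$. The second case is dual.
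\end{proof}

\subsection{Regular modules}

Let $\calr\subseteq\calh_n$ be the category of modules all of whose indecomposable summands have defect zero.

\begin{proposition}\label{proposition:regular}
The category $\calr$ is wide, and $\LS(\calr)=n+\LS(\calv(D))$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:defect} (2), a module $M$ lies in $\calr$ if and only if $\partial M=0$ and $\partial N\leq0$ for all submodules $N\subseteq M$. This condition is preserved by extensions, and by passing to a submodule of defect zero or to the quotient by such a submodule. The image of a morphism in $\calr$ has defect at least zero as a quotient of the source, and at most zero as a submodule of the target. Hence $\calr$ is wide.

Let $M$ be a simple object of $\calr$. Then every non-zero submodule of non-negative defect equals $M$. There are two cases.

Case 1. Some $\alpha_i$ kills a non-zero vector. This vector generates a submodule of non-negative defect, so it generates $M$. If $i\geq2$, then $M\cong S_i$. If $i=1$, then $M$ is the module $E$ which has $D$ at the vertices $1$ and $n$ and zero elsewhere, with $\beta=\varphi$ and all $\alpha_j=0$.

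Case 2. All $\alpha_i$ are injective. As $\partial M=0$, they are bijective. Modules with bijective $\alpha_i$ are the same as finite dimensional $D$-spaces with a $\varphi$-semilinear endomorphism $\beta$. So either $M$ is the one-dimensional space $E'$ with $\beta=0$, or $M$ is a simple object of $\calv(D)$.

Let $M$ be as in Case 1 and $N$ as in Case 2. Then the map \eqref{eq:standard} is surjective, both for $(M,N)$ and for $(N,M)$. Indeed, for $M=S_i$ it is, up to sign, composition with $\alpha_i$ or with $\alpha_{i-1}$ of $N$. For $M=E$ it is
\[
(f_1,f_n)\mapsto(-\alpha_1f_1,\ f_n\beta-\beta f_1)\quad\text{or}\quad
(f_1,f_n)\mapsto(f_n\alpha_{n-1},\ f_n\beta-\beta f_1),
\]
where the maps $\alpha_j$ of $N$ and the map $\beta$ of $E$ are bijective. Next, $\Ext^1$ between $E'$ and an object of $\calv(D)$, in either order, is the cokernel of $f\mapsto f\beta-\beta f$. It vanishes because one of the two maps $\beta$ is zero and the other is bijective. Therefore
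\[
\calr\simeq\filt\{E,S_2,\dots,S_{n-1}\}\times\filt E'\times\calv(D).
\]
On the first factor $\beta$ is bijective. Replacing $\alpha_{n-1}$ by $\beta^{-1}\alpha_{n-1}$ identifies this factor with a category of type $Z_{n-1}$. The result now follows from Lemmas \ref{lemma:products} and \ref{lemma:serial}.
\end{proof}

\subsection{The length spectrum}

\begin{theorem}\label{theorem:formula}
For every $n\geq2$ we have
\[
\LS(\cald^b(\md\Lambda_n(D)))=\{n\}\cup\bigl(n+1+\LS(\calv(D))\bigr).
\]
\end{theorem}

\begin{proof}
Denote the right hand side by $L_n$. By Theorem \ref{theorem:bruening} we have to show $\LS(\calh_n)=L_n$.

A wide subcategory $\calw\not\subseteq\calr$ contains an indecomposable module of non-zero defect. By Lemma \ref{lemma:defect} (1) and $F^{-1}S_1=S_n[1]$, there is then an integer $r$ with $S_n\in F^r(\calw)$. Now $F(\calr)=\calr$, and a wide subcategory containing $\calr$ and $S_n$ contains $S_2,\dots,S_n$ and $E/S_n\cong S_1$. Hence $\calr$ is a maximal proper wide subcategory. So is $\calh_n(1)$, because a module with $M_1\neq0$ has a submodule in $\calh_n(1)$ whose quotient is a non-zero sum of copies of $S_1$. As $\calh_n(1)$ is of type $A_{n-1}$, we obtain $L_n\subseteq\LS(\calh_n)$ from \eqref{eq:recursion}, Lemma \ref{lemma:serial} and Proposition \ref{proposition:regular}.

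For the converse we use induction on $n$. Let $\calw\neq\calr$ be a maximal proper wide subcategory. We must show $1+\LS(\calw)\subseteq L_n$, and after applying a power of $F$ we may assume that $S_n\in\calw$. For any module $M$, the space $M_n$ is a submodule which is a sum of copies of $S_n$. So $M\in\calw$ if and only if $M/M_n\in\calw$. The intersection $\calw\cap\calh_n(n)$ is therefore a proper wide subcategory of $\calh_n(n)$, which is of type $A_{n-1}$. By Lemma \ref{lemma:serial} (1) and the maximality of $\calw$, there are two cases.

Case 1. $\calw=\calh_n(j)$ with $j<n$. By \eqref{eq:rotate}, we have $\LS(\calw)=\LS(\calh_n(1))=\{n-1\}$.

Case 2. $\calw=\calh_n(w)$ for a path $w$ avoiding the vertex $n$. Its length $r$ satisfies $1\leq r\leq n-2$, so this case does not occur for $n=2$. By Lemmas \ref{lemma:cut}, \ref{lemma:products} and \ref{lemma:serial} and by induction,
\[
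1+\LS(\calw)=1+(r-1)+L_{n-r}=L_n.\qedhere
\]
\end{proof}

\begin{corollary}
If $D=K$ and $\varphi(\lambda)=\lambda^p$, then $\LS(\cald^b(\md\Lambda_n(K)))=\{n,n+2\}$.
\end{corollary}

\begin{proof}
By Lang's theorem, $\calv(K)$ has a unique simple object. So $\LS(\calv(K))=\{1\}$ by Lemma \ref{lemma:products} (2).
\end{proof}

\section{Presentations over a free field}\label{section:presentations}

Let $D\subseteq R\subseteq D'$ be as in Subsection \ref{subsection:free}. In this section all $D$-spaces are finite dimensional.

\subsection{Pencils}

\begin{definition}
A \emph{pencil} $(N,N',A)$ consists of $D$-spaces $N$ and $N'$ and an $R$-linear map $A\colon N_R\to N'_R$ whose matrix has entries of degree at most one. It is \emph{invertible} if $A$ becomes bijective over $D'$. A \emph{morphism} of pencils is a pair of $D$-linear maps commuting with the maps $A$. A \emph{subpencil} is a pair of subspaces $L\subseteq N$, $L'\subseteq N'$ with $A(L)\subseteq L'_R$.
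\end{definition}

Kernels, images and quotients of pencils are formed componentwise. In a short exact sequence of pencils, if two terms are invertible then so is the third. The image of a morphism between invertible pencils is invertible: over $D'$ its map is surjective since it is a quotient of the source, and injective since it is a subpencil of the target. Hence the kernel is invertible as well.

The next lemma is due to Cohn \cite[Section 6.3]{C95}. We include a proof for convenience.

\begin{lemma}\label{lemma:hollow}
Let $(N,N',A)$ be a pencil with $\dim N=\dim N'$ which is not invertible. Then it has a subpencil $(L,L')$ with $\dim L>\dim L'$.
\end{lemma}

\begin{proof}
By Theorem \ref{theorem:cohn}, the matrix of $A$ is not full. So the image of $A$ lies in a submodule $G\subseteq N'_R$ generated by fewer than $\dim N$ elements. The leading terms of the elements of $G$ span a graded submodule of $N'_R$. It is projective and non-negatively graded, so it has a homogeneous basis. Lifting this basis gives a basis $(e_i)$ of $G$ such that
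\[
\deg\textstyle\sum_ie_ir_i=\max_i(\deg e_i+\deg r_i).
\]
Applying $-\otimes_RD$ shows that there are fewer than $\dim N$ elements $e_i$. Let $s_0$ and $s_1$ be the numbers of those of degree zero and one.

For $x\in N$ write $Ax=\sum_ie_ir_i(x)$. Then $r_i(x)=0$ if $\deg e_i\geq2$, and $r_i$ is a $D$-linear form on $N$ if $\deg e_i=1$. Let $L$ be the common kernel of these $s_1$ forms, and let $L'\subseteq N'$ be spanned by the $e_i$ of degree zero. Then $A(L)\subseteq L'_R$ and $\dim L\geq\dim N-s_1>s_0=\dim L'$.
\end{proof}

\subsection{Minimal presentations}

Let $V$ and $W$ be one-dimensional $D$-spaces.

\begin{definition}
A \emph{presentation} of a $D'$-linear map $f\colon V_{D'}\to W_{D'}$ is an invertible pencil $(N,N',A)$ together with $D$-linear maps $a\colon V\to N'$ and $b\colon N\to W$ such that $f=bA^{-1}a$. It is \emph{minimal} if $\dim N$ is as small as possible.
\end{definition}

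Every $f$ has a presentation. To see this, choose bases of $V$ and $W$, so that $f\in D'$. Each element of $R$ of degree at most one is an entry of the inverse of a unitriangular $2\times2$ pencil. Given presentations $f=bA^{-1}a$ and $\tilde f=\tilde b\tilde A^{-1}\tilde a$, the pencils
\[
\begin{pmatrix}A&0\\0&\tilde A\end{pmatrix},\qquad
\begin{pmatrix}A&-a\tilde b\\0&\tilde A\end{pmatrix},\qquad
\begin{pmatrix}A&a\\b&0\end{pmatrix}
\]
give presentations of $f-\tilde f$, of $f\tilde f$ and, if $f\neq0$, of $f^{-1}$. This suffices because $R$ generates $D'$.

\begin{lemma}\label{lemma:zero}
Every presentation of the zero map has an invertible subpencil $(L,L')$ with $a(V)\subseteq L'$ and $b(L)=0$.
\end{lemma}

\begin{proof}
Consider the pencil $(N\oplus V,N'\oplus W,\widehat A)$ with $\widehat A(x,v)=(Ax+av,bx)$. Over $D'$ it kills $(-A^{-1}av,v)$. By Lemma \ref{lemma:hollow} it has a subpencil $(U,U')$ with $\dim U>\dim U'$. We modify this subpencil twice, keeping the inequality.

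If $V\not\subseteq U$, we replace $(U,U')$ by $(U+V,U'+a(V))$. This raises $\dim U$ by one and $\dim U'$ by at most one. So we may assume $U=L\oplus V$ with $L\subseteq N$.

If $U'\not\subseteq N'$, we replace $(U,U')$ by $((L\cap\ker b)\oplus V,U'\cap N')$. This lowers $\dim U'$ by one and $\dim U$ by at most one. So we may also assume that $U'$ is a subspace $L'$ of $N'$.

The condition $\widehat A(U)\subseteq U'_R$ now says that $A(L)\subseteq L'_R$, $a(V)\subseteq L'$ and $b(L)=0$. We have $\dim L\geq\dim L'$ and $A$ is injective over $D'$, so $(L,L')$ is invertible.
\end{proof}

\begin{lemma}[uniqueness of minimal presentations]\label{lemma:unique}
Let $(P,a,b)$ and $(\tilde P,\tilde a,\tilde b)$ be minimal presentations of the same map. Then there is an isomorphism of pencils $(g,g')\colon\tilde P\to P$ with $g'\tilde a=a$ and $bg=\tilde b$.
\end{lemma}

\begin{proof}
A minimal presentation has no proper invertible subpencil $(L,L')$ with $a(V)\subseteq L'$, since we could restrict to it. It has no non-zero invertible subpencil with $b(L)=0$, since we could pass to the quotient.

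The pencil $P\oplus\tilde P$ with the maps $(a,\tilde a)$ and $(b,-\tilde b)$ is a presentation of zero. Let $G\subseteq P\oplus\tilde P$ be given by Lemma \ref{lemma:zero}. The image of the projection $G\to P$ is invertible and contains $a(V)$, so it is $P$. Its kernel is an invertible subpencil of $\tilde P$ killed by $\tilde b$, so it is zero. By symmetry $G\to\tilde P$ is an isomorphism too, and $G$ is the graph of the required isomorphism.
\end{proof}

\begin{proposition}[equivariant presentations]\label{proposition:equivariant}
Let $\varphi$ be an automorphism of $R$ which maps $D$ onto $D$ and preserves the filtration by degree, and extend it to $D'$. Let $V$ and $W$ be one-dimensional $\varphi$-modules over $D$. Then every morphism $f\colon V_{D'}\to W_{D'}$ in $\calv(D')$ has a presentation in which $N$ and $N'$ are $\varphi$-modules over $D$ and $A$, $a$, $b$ are equivariant.
\end{proposition}

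\begin{proof}
Take a minimal presentation of $f$ and choose any $\varphi$-semilinear bijections $\iota$ of $N$ and $\iota'$ of $N'$. Extend them semilinearly to $N_R$ and $N'_R$. Then
\[
\tilde A=\iota'A\iota^{-1},\qquad\tilde a=\iota'a\varphi^{-1},\qquad\tilde b=\varphi b\iota^{-1}
\]
is a minimal presentation of $\varphi f\varphi^{-1}=f$. Let $(g,g')$ be as in Lemma \ref{lemma:unique}. The equations $g'\tilde A=Ag$, $g'\tilde a=a$ and $bg=\tilde b$ say that $A$, $a$ and $b$ are equivariant when $\varphi$ acts on $N$ as $g\iota$ and on $N'$ as $g'\iota'$.
\end{proof}

\section{Prescribing the simple \texorpdfstring{$\varphi$}{phi}-modules}\label{section:construction}

We fix an integer $t\geq1$.

\subsection{Admissible division rings}

\begin{definition}
An \emph{admissible division ring} is a countable division $K$-algebra $D$, with an automorphism $\varphi$ restricting to $\lambda\mapsto\lambda^p$ on $K$, and with one-dimensional $\varphi$-modules $V_1,\dots,V_t$, such that
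\begin{itemize}
\item[(A1)] $V_1,\dots,V_t$ are pairwise non-isomorphic;
\item[(A2)] $\End(V_j)=\Fp$ for $2\leq j\leq t$.
\end{itemize}
An \emph{admissible extension} of $D$ is a division $K$-algebra $D'\supseteq D$, with an extension of $\varphi$, which is admissible with respect to the modules $(V_j)_{D'}$.
\end{definition}

There is no condition on $\End(V_1)$. The unwanted simple objects will be absorbed by $V_1$, and its endomorphism ring may grow in the process. A morphism between the $V_j$ is given by a single scalar, so the union of a countable chain of admissible extensions is admissible.

\begin{lemma}\label{lemma:start}
There is an admissible division ring.
\end{lemma}

\begin{proof}
Let $D=K(z_m : m\in\mathbb Z)$ be the field of rational functions, with $\varphi(z_m)=z_{m+1}$ and $\varphi(\lambda)=\lambda^p$ for $\lambda\in K$. Let $V_j$ be $D$ with the map $v\mapsto z_0^j\varphi(v)$. A morphism $V_i\to V_j$ is an element $f$ with $z_0^j\varphi(f)=fz_0^i$. If $f\neq0$, comparing total degrees gives $i=j$ and $\varphi(f)=f$. The finite set of variables on which $f$ depends is then stable under the shift, hence empty. So $f\in K$ and $f^p=f$.
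\end{proof}

We now describe the extensions that we use. Let $D$ be admissible, let $X,Y\in\calv(D)$ and let $c\in H(X,Y)$. Choose bases, so that $\varphi$ acts on $X$ and on $Y$ by applying $\varphi$ to the coordinates and then multiplying by invertible matrices $B_X$ and $B_Y$. Let $u$ be a matrix of indeterminates of the same size as $c$, let $R$ be the ring of Subsection \ref{subsection:free} on its entries, and regard $u$ as a map $X_R\to Y_R$. Extend $\varphi$ to $R$ by sending the entries of $u$ to those of $B_Y^{-1}(u+c)B_X$. This is an invertible affine substitution, so it defines an automorphism which preserves the filtration by degree. In terms of the action of $\varphi$ on linear maps we have
\begin{equation}\label{eq:generic}
\varphi(u)=u+c.
\end{equation}
We denote by $D(X,Y,c)$ the universal field of fractions of $R$, with the extension of $\varphi$.

Let $V,W\in\calv(D)$ and $m\geq1$. Since $R$ is a tensor ring, the assignment $h_0\otimes\cdots\otimes h_m\mapsto h_0uh_1u\cdots uh_m$ identifies
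\begin{equation}\label{eq:graded}
H(Y,W)\otimes_KH(Y,X)^{\otimes_K(m-1)}\otimes_KH(V,X)
\end{equation}
with the space of $R$-linear maps $V_R\to W_R$ which are homogeneous of degree $m$. By \eqref{eq:generic}, the automorphism $\varphi$ acts on \eqref{eq:graded} factor by factor, up to terms of lower degree. If $c=0$, there are no such terms.

\subsection{Absorbing a simple object}

\begin{proposition}\label{proposition:absorb}
Let $D$ be admissible, and let $Y$ be a simple $\varphi$-module which is not isomorphic to any $V_j$. Then $D'=D(V_1,Y,0)$ is an admissible extension, and $\Hom((V_1)_{D'},Y_{D'})\neq0$.
\end{proposition}

\begin{proof}
By \eqref{eq:generic}, the map $u$ is a non-zero morphism $(V_1)_{D'}\to Y_{D'}$. For (A1) and (A2), it is enough to show that every morphism $f\colon(V_i)_{D'}\to(V_j)_{D'}$ with $j\geq2$ is defined over $D$.

Write $f=bA^{-1}a$ as in Proposition \ref{proposition:equivariant}, and let $A=A_0+A_1$ be the decomposition by degree. As $c=0$, both $A_0$ and $A_1$ are equivariant. By \eqref{eq:graded} and Lemma \ref{lemma:lang},
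\[
A_1=\sum_{k=1}^rg_kuh_k\qquad\text{with } g_k\in\Hom(Y,N'),\ h_k\in\Hom(N,V_1).
\]
Consider the $\varphi$-submodules $G'=\sum_k\operatorname{im}g_k$ of $N'$ and $G=A_0^{-1}(G')$ of $N$. All composition factors of $G'$ are isomorphic to $Y$. Since $A$ is injective, the maps $h_k$ embed $\ker A_0$ into $V_1^r$. So every composition factor of $G$ is isomorphic to $V_1$ or to $Y$. Neither is isomorphic to $V_j$, and therefore $b(G)=0$.

The pair $(G,G')$ is a subpencil. As $A_1$ takes values in $G'_R$, the map of the quotient pencil is induced by the $D$-linear map $\bar A_0\colon N/G\to N'/G'$. This map is injective by the definition of $G$, and it is surjective because $A$ is surjective over $D'$. Writing $\bar a$ and $\bar b$ for the maps induced by $a$ and $b$, we get $f=\bar b\bar A_0^{-1}\bar a$, which is defined over $D$.
\end{proof}

\subsection{Splitting an extension}

\begin{proposition}\label{proposition:split}
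Let $D$ be admissible, let $i\neq j$, and let $c\in H(V_i,V_j)$ represent a non-zero class in $\Ext^1(V_i,V_j)$. Then $D'=D(V_i,V_j,c)$ is an admissible extension over which this class vanishes.
\end{proposition}

\begin{proof}
The class vanishes over $D'$ by \eqref{eq:homext} and \eqref{eq:generic}.

We claim that for simple $S,S'\in\calv(D)$, every equivariant $R$-linear map $z\colon S_R\to S'_R$ is defined over $D$. Suppose instead that $z$ has degree $m\geq1$. Its leading term is a non-zero fixed element of
\[
H(V_j,S')\otimes_KH(V_j,V_i)^{\otimes_K(m-1)}\otimes_KH(S,V_i).
\]
By Lemma \ref{lemma:lang}, every factor contains a non-zero fixed vector. Since $\Hom(V_j,V_i)=0$, this gives $m=1$, and we may assume $S=V_i$ and $S'=V_j$. By the same lemma, the leading term is a sum of maps $g_kuh_k$ with $g_k\in\End(V_j)$ and $h_k\in\End(V_i)$. As $i\neq j$, one of these two division rings is $\Fp$ by (A2). So $z=guh+z_0$, where $g$ and $h$ are automorphisms and $z_0\in H(V_i,V_j)$. The equation $\varphi(z)=z$ reads $gch=z_0-\varphi(z_0)$. Thus $c=(1-\varphi)(g^{-1}z_0h^{-1})$, which contradicts the choice of $c$. This proves the claim.

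By the claim, the modules $S_R$, with $S$ running through the isomorphism classes of simple objects of $\calv(D)$, form a semibrick $\cals$ in the category of all $R[x,x^{-1};\varphi]$-modules. So $\filt\cals$ is wide. It contains $N_R$ for every $N\in\calv(D)$, and all its objects are free $R$-modules of finite rank.

Now let $f\colon(V_k)_{D'}\to(V_l)_{D'}$ be a morphism, and write $f=bA^{-1}a$ as in Proposition \ref{proposition:equivariant}. The kernel and the cokernel of $A\colon N_R\to N'_R$ lie in $\filt\cals$, so they are free. The cokernel vanishes over $D'$, hence it is zero. As $\dim N=\dim N'$, the kernel is zero as well. So $A$ is invertible over $R$ and $f$ is an equivariant map $(V_k)_R\to(V_l)_R$. By the claim, $f$ is defined over $D$. Therefore (A1) and (A2) hold for $D'$.
\end{proof}

\subsection{Gaps}

\begin{theorem}\label{theorem:division}
There is an admissible division ring $D$ such that every simple $\varphi$-module is isomorphic to one of $V_1,\dots,V_t$, and $\Ext^1(V_i,V_j)=0$ for $i\neq j$.
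\end{theorem}

\begin{proof}
Let $C$ be any admissible division ring. As $C$ is countable, we can arrange in one sequence the isomorphism classes of simple $\varphi$-modules $Y$ over $C$ and the elements $c\in H(V_i,V_j)$ with $i\neq j$. We go through this sequence and build a chain of admissible extensions of $C$. At a module $Y$, we apply Proposition \ref{proposition:absorb} if, over the current division ring, $Y$ is still simple and not isomorphic to any $V_j$. At an element $c$, we apply Proposition \ref{proposition:split} if its class is still non-zero. In the other cases we do nothing. The union $C^+$ of this chain is an admissible extension of $C$.

Let $D_0$ be given by Lemma \ref{lemma:start}, put $D_{m+1}=D_m^+$, and let $D=\bigcup_mD_m$. Then $D$ is admissible. For $i\neq j$, every element of $H(V_i,V_j)$ over $D$ is defined over some $D_m$, and its class vanishes over $D_{m+1}$. So $\Ext^1(V_i,V_j)=0$ over $D$.

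A simple $\varphi$-module over $D$ is given by finitely many matrix entries, so it has the form $Y_D$ for a $\varphi$-module $Y$ over some $D_m$. Then $Y$ is simple over $D_m$ and over all later division rings of the construction. After the step at $Y$ in the construction of $D_{m+1}$, it receives a non-zero morphism from some $V_j$. Since $Y_D$ is simple, this is an isomorphism over $D$.
\end{proof}

\begin{theorem}\label{theorem:gaps}
Let $a\geq2$ and $b\geq a+2$ be integers. There is a countable connected hereditary artinian ring $\Lambda$ with $a$ simple modules such that $\LS(\cald^b(\md\Lambda))=\{a,b\}$.
\end{theorem}

\begin{proof}
Let $D$ be given by Theorem \ref{theorem:division} for $t=b-a-1$, and put $\Lambda=\Lambda_a(D)$. By Lemma \ref{lemma:products} (2) we have $\LS(\calv(D))=\{t\}$. Theorem \ref{theorem:formula} gives the spectrum $\{a,a+1+t\}=\{a,b\}$.
\end{proof}

Products give spectra with any number of long gaps.

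\begin{corollary}
Let $d_1,\dots,d_r\geq2$ and $a\geq2r$ be integers, with $r\geq1$. There is a hereditary artinian ring $\Lambda$ with
\[
\LS(\cald^b(\md\Lambda))=\Bigl\{a+\sum_{i\in I}d_i : I\subseteq\{1,\dots,r\}\Bigr\}.
\]
\end{corollary}

\begin{proof}
Take the product of $a-2r$ fields and of rings with spectra $\{2,2+d_i\}$, and apply Lemma \ref{lemma:products} (1) and Theorem \ref{theorem:bruening}.
\end{proof}

\end{document}
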